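\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\lam}{\lambda^s_{p,q}}
\newcommand{\wps}{W^{s,p}_0}
\newcommand{\sh}{\sigma_H}
\newcommand{\hole}{\mathscr{O}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}

\title[A short proof of fractional monotonicity over annuli]{A short proof of the strict monotonicity of the first fractional $q$-eigenvalue over annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35R11, 49Q10; Secondary 35B06, 47J10}
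\keywords{fractional $p$-Laplacian, polarization, submodularity, Faber-Krahn inequality, eccentric annuli}

\begin{document}

\begin{abstract}
Let $\lam(\Omega)$ be the first $q$-eigenvalue of the fractional $p$-Laplace operator on a bounded open set $\Omega\subset\rd$, where $p\in(1,\infty)$, $s\in(0,1)$, and $q\geq1$ is subcritical. Ashok Kumar-Biswas (J. Geom. Anal., 34:96, 2024) proved that a non-trivial polarization of a $\mathcal{C}^{1,1}$ set strictly lowers $\lam$. They deduced that the eigenvalue of an annulus strictly decreases as the hole moves away from the center. We derive both results by applying one elementary inequality, for the maximum and the minimum of two functions, twice. The proof uses no Euler-Lagrange equation, regularity theory, or comparison principle. It also determines the cases of equality for every bounded open set.
\end{abstract}
\maketitle

\section{Introduction}

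Fix $d\geq1$, $p\in(1,\infty)$, $s\in(0,1)$, and $q\in[1,p^*_s)$, where $p^*_s=\frac{dp}{d-sp}$ for $sp<d$ and $p^*_s=\infty$ otherwise. We write
\[
[u]_{s,p}^p=\int_{\rd}\int_{\rd}|u(x)-u(y)|^p\,k(x,y)\dy\dx,\qquad k(x,y)=|x-y|^{-d-sp}.
\]
Given a non-empty bounded open set $\Omega\subset\rd$, let $\wps(\Omega)$ consist of the functions $u\in L^p(\rd)$ with $[u]_{s,p}<\infty$ that vanish a.e.\ outside $\Omega$. The first \emph{$q$-eigenvalue} of the fractional $p$-Laplace operator on $\Omega$ is
\begin{equation}\label{var}
\lam(\Omega)=\inf\left\{[u]_{s,p}^p:\ u\in\wps(\Omega),\ \|u\|_{L^q(\rd)}=1\right\}.
\end{equation}
The choice $q=p$ gives the first Dirichlet eigenvalue, and $q=1$ gives the reciprocal of the fractional $p$-torsional rigidity.

The only result that our proof takes from the literature is the fractional Rellich-Kondrachov theorem: \emph{a sequence in $\wps(\Omega)$ with bounded seminorms has a subsequence that converges in $L^m(\Omega)$, for any given $m\in[1,p^*_s)$.} See~\cite[Corollary~2.8]{BLP}, applied on a ball containing $\overline{\Omega}$. Since $[|u|]_{s,p}\leq[u]_{s,p}$, this theorem provides a non-negative minimizing sequence for~\eqref{var} that converges in $L^p$, in $L^q$, and almost everywhere. By Fatou's lemma, its limit is a non-negative minimizer.

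We are concerned with the annuli
\[
\Omega_t=B_R(0)\setminus\overline{B}_r(te_1),\qquad 0<r<R,\quad 0\leq t<R-r.
\]
For the Laplacian in the plane, Hersch~\cite{Hersch} showed that the concentric annulus has the largest first eigenvalue. Strict monotonicity in $t$ is due to Harrell-Kr\"oger-Kurata~\cite{HKK} and Kesavan~\cite{Kesavan} for the Laplacian, and to Anoop-Bobkov-Sasi~\cite{ABS} and Bobkov-Kolonitskii~\cite{BK20} for the $p$-Laplacian. Djitte-Fall-Weth~\cite{DFW} treated the fractional case with $p=2$ and $q=1,2$ by means of a shape derivative.

Anoop-Ashok Kumar~\cite{AA} replaced shape derivatives by a strict inequality under polarization, and Ashok Kumar-Biswas~\cite{AB} carried out this plan for $\lam$ in the full range of parameters. Let $H$ be a \emph{polarizer}, that is, an open half-space of $\rd$, and let $\sh$ be the reflection across $\partial H$. The polarization of $\Omega$ is the set
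\[
P_H(\Omega)=\big[(\Omega\cup\sh(\Omega))\cap H\big]\cup\big[\Omega\cap\sh(\Omega)\big],
\]
which is again bounded and open. We give a short proof of the following form of their main theorem.

\begin{theorem}\label{main}
Let $d\geq1$, $p\in(1,\infty)$, $s\in(0,1)$, and $q\in[1,p^*_s)$.
\begin{enumerate}[label=\rm(\roman*)]
\item \textbf{Strict Faber-Krahn type inequality:} For every polarizer $H$ and every non-empty bounded open set $\Omega\subset\rd$,
\[
\lam(P_H(\Omega))\leq\lam(\Omega).
\]
Equality holds if and only if $P_H(\Omega)$ agrees with $\Omega$ or with $\sh(\Omega)$ up to a null set. If $\Omega=\operatorname{int}\overline{\Omega}$, in particular if $\Omega$ is of class $\mathcal{C}^{1,1}$, then the inequality is strict whenever $\Omega\neq P_H(\Omega)\neq\sh(\Omega)$.
\item \textbf{Strict monotonicity:} For $0<r<R$, the function $t\mapsto\lam(\Omega_t)$ is strictly decreasing on $[0,R-r)$. Hence it attains its maximum at $t=0$ only.
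\end{enumerate}
\end{theorem}

\begin{remark}
(i) Theorem~\ref{main} contains~\cite[Theorem~1.1]{AB}, where $\Omega$ is of class $\mathcal{C}^{1,1}$. Such a set lies locally on one side of a continuous graph, and so $\Omega=\operatorname{int}\overline{\Omega}$.

(ii) For general open sets the words ``up to a null set'' are needed. Let $U$ be a ball centered on $\partial H$, and let $x,y\in U\cap H$ be distinct. Then $\Omega=U\setminus\{x,\sh(y)\}$ satisfies $\Omega\neq P_H(\Omega)\neq\sh(\Omega)$, but all three sets have the eigenvalue $\lam(U)$.
\end{remark}

The proof in~\cite{AB} passes through the Euler-Lagrange equation, Moser iteration, H\"older regularity up to the boundary, the strong minimum principle, and a strong comparison principle between a minimizer and its polarization. The sequel~\cite{AB2} follows the same scheme. A shorter proof can be assembled from two separate results in the literature. The first describes the cases of equality in the polarization inequality for $[\cdot]_{s,p}$; see Beckner~\cite{Beckner}, Baernstein~\cite[Theorem~2.9]{Baernstein}, and Bobkov-Kolonitskii~\cite[Section~2]{BK24}, who note the connection with~\cite{AB}. The second is the positivity of minimizers. Brasco-Franzina~\cite[Theorem~A.1]{BF} obtain it from the equation through a logarithmic estimate. For $q=p$, Volkov-Voinalovych~\cite[Lemma~2.2]{VV} obtain it from the equation more quickly, with a nonlinear test function and Fatou's lemma.

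Here both results are replaced by one observation (Proposition~\ref{maxmin}). Passing from two non-negative functions to their maximum and minimum does not increase their total energy, and the saving is explicit when one function vanishes at $x$ and the other at $y$. Applied to a minimizer $u$ and a small bump, this shows that $u>0$ a.e.\ in $\Omega$. Applied to $u$ and its reflection, it gives a positive lower bound for $\lam(\Omega)-\lam(P_H(\Omega))$. We therefore need neither the equation nor a classification of the functions whose seminorm is preserved by polarization.

The new point is this common derivation, and the ingredients have known sources. Without its remainder, Proposition~\ref{maxmin} is the standard submodularity of nonlocal energies, see for example~\cite{CL,GM}. The remainder is the analog of the familiar interaction term for fractional perimeters. Folding a double integral onto a half-space is the classical two-point method, see~\cite{BT,Beckner}. Our positivity argument ends with Fatou's lemma and the same limiting integrand as in~\cite{VV}. The sets $A_H(\Omega)$ and $B_H(\Omega)$ below, and the use of polarization to move the hole, are taken from~\cite{AA,AB}.

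Section~\ref{sec2} contains the inequality and its two applications. Section~\ref{sec3} proves Theorem~\ref{main} and closes with a version for holes of general shape.

\section{Submodularity, positivity, and polarization}\label{sec2}

In this section, $\Omega$ is a non-empty bounded open set, $f\vee g=\max\{f,g\}$, and $f\wedge g=\min\{f,g\}$. A non-negative element of $\wps(\Omega)$ is represented by a function $\rd\to[0,\infty)$ that is zero at every point outside $\Omega$. Kernels are set equal to zero on the diagonal.

\subsection{Submodularity with a remainder}
For $\alpha,\beta\geq0$, put
\[
\Gamma(\alpha,\beta)=\alpha^p+\beta^p-|\alpha-\beta|^p.
\]
Since $|\alpha-\beta|\leq\alpha\vee\beta$ and $p>1$, we have
\begin{equation}\label{gamma}
\Gamma(\alpha,\beta)\geq(\alpha\wedge\beta)^p\qquad\text{and}\qquad
\lim_{\varepsilon\to0^+}\frac{\Gamma(\alpha,\varepsilon\beta)}{\varepsilon}=p\,\alpha^{p-1}\beta.
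\end{equation}

\begin{proposition}\label{maxmin}
Let $X\subseteq\rd$ and $K:X\times X\to[0,\infty)$ be measurable, and put
\[
E_K(f)=\int_X\int_X|f(x)-f(y)|^pK(x,y)\dy\dx.
\]
Then, for all measurable $f,g:X\to[0,\infty)$,
\begin{equation}\label{key}
E_K(f\vee g)+E_K(f\wedge g)+\int_{\{g=0\}}\int_{\{f=0\}}\Gamma\big(f(x),g(y)\big)K(x,y)\dy\dx\leq E_K(f)+E_K(g).
\end{equation}
\end{proposition}

\begin{proof}
For $x,y\in X$, let
\[
\delta=|f(x)-f(y)|^p+|g(x)-g(y)|^p-|(f\vee g)(x)-(f\vee g)(y)|^p-|(f\wedge g)(x)-(f\wedge g)(y)|^p.
\]
If $g(x)=f(y)=0$, then $\delta=\Gamma(f(x),g(y))$. So~\eqref{key} follows by integration once we know that $\delta\geq0$ for all $x,y$. Now $\delta=0$ unless $f-g$ has opposite signs at $x$ and $y$, say $f(x)>g(x)$ and $f(y)<g(y)$. In that case the increments of $f\vee g$ and $f\wedge g$ are $f(x)-g(y)$ and $g(x)-f(y)$. These two numbers lie in the interval $[g(x)-g(y),\,f(x)-f(y)]$ and have the same sum as its endpoints. The convexity of $|\cdot|^p$ gives $\delta\geq0$.
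\end{proof}

\subsection{Positivity of minimizers}
In the first application, $g$ is a small bump.

\begin{proposition}\label{positive}
Every non-negative minimizer $u$ of~\eqref{var} is positive a.e.\ in $\Omega$.
\end{proposition}

\begin{proof}
Countably many open balls $U\subset\Omega$ with $\|u\|_{L^q(U)}<1$ cover $\Omega$. Fix one of them, and let $\phi$ be a smooth function that is positive in $U$ and zero elsewhere. For $\varepsilon>0$, apply~\eqref{key} with $X=\rd$, $K=k$, $f=u$, and $g=\varepsilon\phi$. It shows first that $u\vee\varepsilon\phi\in\wps(\Omega)$. This function has $L^q$-norm at least $1$, so $[u\vee\varepsilon\phi]_{s,p}^p\geq\lam(\Omega)=[u]_{s,p}^p$. Hence~\eqref{key} yields
\[
\int_{\rd\setminus U}\int_{U\cap\{u=0\}}\Gamma\big(u(x),\varepsilon\phi(y)\big)k(x,y)\dy\dx\leq\varepsilon^p[\phi]_{s,p}^p.
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$. By~\eqref{gamma} and Fatou's lemma,
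\[
\int_{\rd\setminus U}\int_{U\cap\{u=0\}}u(x)^{p-1}\phi(y)\,k(x,y)\dy\dx=0.
\]
Since $\|u\|_{L^q(U)}<1$, the function $u$ is positive on a subset of $\rd\setminus U$ of positive measure. Therefore $U\cap\{u=0\}$ is a null set.
\end{proof}

\subsection{Polarization}
In the second application, $g$ is the reflection of $f$. Let $H$ be a polarizer, and write $\bar x=\sh(x)$. For $x,y\in H$ we have
\begin{equation}\label{dist}
|\bar x-\bar y|=|x-y|<|x-\bar y|=|\bar x-y|.
\end{equation}
Thus the kernel $K_H(x,y)=k(x,y)-k(x,\bar y)$ is positive for distinct $x,y\in H$.

\begin{definition}
The polarization $P_Hu$ of $u:\rd\to[0,\infty)$ equals $u$ on $\partial H$, and
\[
P_Hu(x)=u(x)\vee u(\bar x),\qquad P_Hu(\bar x)=u(x)\wedge u(\bar x)\qquad\text{for }x\in H.
\]
We also set $A_H(\Omega)=(\sh(\Omega)\setminus\Omega)\cap H$ and $B_H(\Omega)=(\Omega\setminus\sh(\Omega))\cap H$.
\end{definition}

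\begin{proposition}\label{polar}
Let $u\in\wps(\Omega)$ be non-negative. Then $P_Hu\in\wps(P_H(\Omega))$, the functions $P_Hu$ and $u$ have the same $L^q$-norm, and
\begin{equation}\label{deficit}
[P_Hu]_{s,p}^p+\int_{B_H(\Omega)}\int_{A_H(\Omega)}\Gamma\big(u(x),u(\bar y)\big)K_H(x,y)\dy\dx\leq[u]_{s,p}^p.
\end{equation}
\end{proposition}

\begin{proof}
Polarization only permutes the two values of $u$ on each pair $\{x,\bar x\}$, so it preserves the $L^p$- and $L^q$-norms. Also, $\{P_Hu>0\}=P_H(\{u>0\})\subseteq P_H(\Omega)$. Put $f(x)=u(x)$ and $g(x)=u(\bar x)$ for $x\in X=H$. Reflect each variable of integration into $H$, use~\eqref{dist}, and write $k(x,y)=K_H(x,y)+k(x,\bar y)$. This gives
\[
[u]_{s,p}^p=E_{K_H}(f)+E_{K_H}(g)+\int_H\int_H\ \sum_{\xi\in\{x,\bar x\}}\ \sum_{\eta\in\{y,\bar y\}}|u(\xi)-u(\eta)|^p\,k(x,\bar y)\dy\dx,
\]
where all terms are non-negative. When $u$ is replaced by $P_Hu$, the double sum does not change, while $f$ and $g$ become $f\vee g$ and $f\wedge g$. Since $g=0$ on $B_H(\Omega)$ and $f=0$ on $A_H(\Omega)$, inequality~\eqref{key} gives~\eqref{deficit}. In particular, $[P_Hu]_{s,p}<\infty$.
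\end{proof}

\section{Proofs of the main results}\label{sec3}

We first prove the Faber-Krahn type inequality, and then apply it to the annuli. Below, $|\cdot|$ applied to a set is the Lebesgue measure, and $\triangle$ is the symmetric difference.

\begin{proof}[Proof of Theorem~\ref{main}-(i)]
Write $A=A_H(\Omega)$ and $B=B_H(\Omega)$. By the definition of $P_H(\Omega)$,
\begin{equation}\label{symdiff}
P_H(\Omega)\,\triangle\,\Omega=A\cup\sh(A),\qquad P_H(\Omega)\,\triangle\,\sh(\Omega)=B\cup\sh(B).
\end{equation}
Let $u$ be a non-negative minimizer for $\lam(\Omega)$. By Proposition~\ref{polar}, $P_Hu$ is admissible for $\lam(P_H(\Omega))$, so~\eqref{deficit} and~\eqref{gamma} give
\begin{equation}\label{gap}
\lam(\Omega)-\lam(P_H(\Omega))\geq\int_B\int_A\big(u(x)\wedge u(\bar y)\big)^pK_H(x,y)\dy\dx\geq0.
\end{equation}
Both $B$ and $\sh(A)$ lie in $\Omega$, so the integrand is positive a.e.\ by Proposition~\ref{positive}. Hence $\lam(P_H(\Omega))<\lam(\Omega)$ if $|A|>0$ and $|B|>0$. By~\eqref{symdiff}, this condition fails exactly when $P_H(\Omega)$ agrees with $\Omega$ or $\sh(\Omega)$ up to a null set. In that case the eigenvalues are equal, because~\eqref{var} is unaffected by null sets and by reflections.

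Finally, let $\Omega=\operatorname{int}\overline{\Omega}$. If $|A|=0$, then the open subset $(\sh(\Omega)\cap H)\setminus\overline{\Omega}$ of $A$ is empty. The open set $\sh(\Omega)\cap H$ then lies in $\operatorname{int}\overline{\Omega}=\Omega$, so $A=\emptyset$ and $P_H(\Omega)=\Omega$. Exchanging $\Omega$ and $\sh(\Omega)$, we see that $|B|=0$ forces $P_H(\Omega)=\sh(\Omega)$. This proves the last assertion.
\end{proof}

The next proposition shows that polarization can reflect a hole while keeping the outer set in place.

\begin{proposition}\label{move}
Let $H$ be a polarizer, and let $D,\hole\subset\rd$ satisfy
\begin{equation}\label{hyp}
\hole\cup\sh(\hole)\subseteq D,\qquad\sh(D)\cap H\subseteq D,\qquad\sh(\hole)\cap H\subseteq\hole.
\end{equation}
Then $P_H(D\setminus\hole)=D\setminus\sh(\hole)$.
\end{proposition}

\begin{proof}
Let $\Omega=D\setminus\hole$. Both $\hole$ and $\sh(\hole)$ lie in $D\cap\sh(D)$, so
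\[
\Omega\cup\sh(\Omega)=(D\cup\sh(D))\setminus(\hole\cap\sh(\hole)),\qquad
\Omega\cap\sh(\Omega)=(D\cap\sh(D))\setminus(\hole\cup\sh(\hole)).
\]
Within $H$ we have $\sh(D)\subseteq D$ and $\sh(\hole)\subseteq\hole$, so the first set agrees there with $D\setminus\sh(\hole)$. Outside $H$ the two inclusions are reversed, so the second set agrees there with $D\setminus\sh(\hole)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}-(ii)]
Let $0\leq t_1<t_2<R-r$, and take
\[
H=\left\{x\in\rd:x_1<\tfrac{t_1+t_2}{2}\right\},\qquad D=B_R(0),\qquad\hole=\overline{B}_r(t_1e_1).
\]
Then $\hole$ and $\sh(\hole)=\overline{B}_r(t_2e_1)$ lie in $D$. The centers of $D$ and $\hole$ belong to $H$, so the other two conditions in~\eqref{hyp} follow from~\eqref{dist}. Hence $P_H(\Omega_{t_1})=\Omega_{t_2}$. This annulus differs from $\Omega_{t_1}$, which has another hole, and from $\sh(\Omega_{t_1})$, which has another outer ball. Since $\Omega_{t_1}$ is the interior of its closure, part (i) gives $\lam(\Omega_{t_2})<\lam(\Omega_{t_1})$.
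\end{proof}

\subsection*{Holes of general shape}
Translations and rotations of non-spherical holes are studied in~\cite{AA,AB} by realizing each motion as a reflection. The comparison behind those results holds without smoothness or connectedness.

\begin{theorem}
Let $H$ be a polarizer, $D$ a non-empty bounded open set, and $\hole$ a compact set, and assume~\eqref{hyp}. Then
\[
\lam(D\setminus\sh(\hole))\leq\lam(D\setminus\hole).
\]
The inequality is strict if and only if $|\hole\,\triangle\,\sh(\hole)|>0$ and $|D\,\triangle\,\sh(D)|>0$.
\end{theorem}

\begin{proof}
Let $\Omega=D\setminus\hole$. Proposition~\ref{move} gives $P_H(\Omega)=D\setminus\sh(\hole)$. Hence $P_H(\Omega)\,\triangle\,\Omega=\hole\,\triangle\,\sh(\hole)$ and $P_H(\Omega)\,\triangle\,\sh(\Omega)=D\,\triangle\,\sh(D)$. Now apply Theorem~\ref{main}-(i).
\end{proof}

\end{document}
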